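# Constant-Round All-to-All Communication with Optimal Resilience to Byzantine Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ fully connected nodes and an omniscient adversary that, in every round, rewrites the messages on a fresh set of edges, at most $f$ of them at each node. Fischer and Parter simulate one fault-free round in $O(\log n)$ rounds when $f$ is a small constant times $n$, and in $O(1)$ randomized rounds for a certain $f=n^{1-o(1)}$. We give a deterministic $O(1)$-round simulation for $f=(1/4-\varepsilon)n$ at the standard bandwidth. The constant $1/4$ is optimal. With one-bit messages the simulation tolerates $(1/8-\varepsilon)n$.

We extend the result to arbitrary networks: if the cut condition needed to send a single bit holds with linear slack, then all-to-all communication takes $O(1)$ rounds. We also give a perfectly private version for the clique.

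## 1. Introduction

### The problem

The network is a graph $G$ on $V=[n]$, known to all nodes. In each synchronous round, every edge carries $B$ bits in each direction. The Congested Clique is the case $G=K_n$, normally with $B=\Theta(\log n)$.

An **$f$-adversary** chooses, in each round $t$, an edge set $F_t$ of maximum degree at most $f$ and replaces the messages on these edges arbitrarily. It is adaptive and computationally unbounded, and it knows all inputs and all coins tossed so far. The nodes do not know $F_t$.

In the **all-to-all problem**, each node $u$ has a $B$-bit message for each node $v$, and every message must be delivered correctly. A $C$-round solution turns any $T$-round Congested Clique algorithm into a $CT$-round algorithm that withstands the adversary.

### Previous results

Moving link faults with a per-node bound were studied for consensus, without bandwidth limits, by Schmid, Weiss and Keidar [SWK]. For $f<n/4$, one can relay each message through all nodes and take a majority, which solves all-to-all in $O(n)$ rounds. Fischer and Parter [FP23] obtained polylogarithmic overhead for $\widetilde\Theta(n)$ faulty edges in total. For independent random noise, constant overhead was achieved by Alon, Braverman, Efremenko, Gelles and Haeupler [ABEGH].

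To our knowledge, the best bounds against an $f$-adversary are those of Fischer and Parter [FP25].

| Source | Faults per node | Rounds | Protocol | Adversary |
|---|---|---|---|---|
| [FP25] | $\Theta(\sqrt n)$ | $O(1)$ | deterministic | adaptive |
| [FP25] | $n/2^{O(\sqrt{\log n\log\log n})}$ | $O(1)$ | randomized | adaptive |
| [FP25], $B=\Theta(\log n)$ | $n/80000$ | $O(1)$ | randomized | non-adaptive |
| [FP25] | $n/160000$ | $O(\log n)$ | deterministic | adaptive |
| **This paper**, $B=\Theta(\log n)$ | $(1/4-\varepsilon)n$ | $O(1)$ | deterministic | adaptive |
| **This paper**, $B=1$ | $(1/8-\varepsilon)n$ | $O(1)$ | deterministic | adaptive |

The second row uses a locally decodable code with $Q$ queries and tolerates $\Theta(n/(Q\log^6 n))$ faults per node. Better codes therefore cannot make that bound linear.

### New results

**Theorem 1 (main result).** For every $\varepsilon>0$ there is a constant $C$ such that, for all $n$, all $B\ge1$ and all
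$$f\le\Big(\frac{1-2^{-B}}{4}-\varepsilon\Big)n,$$
a deterministic protocol solves all-to-all on $K_n$ against every $f$-adversary in $C$ rounds. Local computation takes polynomial time.

For $f\ge n/4$ the problem is unsolvable, by Theorem 2(a) below. So in the standard Congested Clique, Theorem 1 is asymptotically optimal in both rounds and resilience. Every algorithm keeps its round complexity up to a constant factor. For example, routing and sorting [Len] and minimum spanning tree [Now] still take $O(1)$ deterministic rounds.

The method does not need a complete graph. Call $G$ **$(r,s)$-connected** if, for every partition $V=X\cup Y\cup Z$ with $X,Y\neq\emptyset$ and $|Z|\le r$, the bipartite graph of edges between $X$ and $Y$ has a vertex of degree greater than $s$.

**Theorem 2 (arbitrary networks).** For every $\varepsilon>0$ there is a constant $C$ such that the following holds for every graph $G$ and integer $f\ge0$.

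- **(a)** If $G$ is not $(0,2f)$-connected, then some node cannot send one bit to some other node against an $f$-adversary with error probability below $1/2$. This holds for any number of rounds and any bandwidth.
- **(b)** If $G$ is $(\varepsilon n,\,2f+\varepsilon n)$-connected and $B\ge C$, then a deterministic protocol solves all-to-all on $G$ against every $f$-adversary in $C$ rounds. For any $B\ge1$, the same holds against an $\lfloor f/5\rfloor$-adversary.

Part (a) is a standard cut argument (compare [Dol, SWK]). The new statement is (b). It implies that dense quasirandom $d$-regular networks have constant overhead up to the optimal threshold $d/4$. It also implies that any network solving all-to-all in $O(1)$ fault-free rounds can do so with $\Omega(n)$ faults per node (Corollary 12).

**Theorem 3 (privacy).** On $K_n$, with $B\ge\log_2 n$ and $f\le10^{-8}n$, there is an $O(1)$-round all-to-all protocol with private coins that is always correct. If the adversary sees only the traffic on the edges it adaptively controls, the distribution of its view does not depend on the inputs.

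For very small bandwidth, the range of $f$ not covered by Theorem 1 costs little more.

**Theorem 4.** On $K_n$, for every $B\ge1$ and $f\le(1/4-\varepsilon)n$, all-to-all can be solved deterministically in $O_\varepsilon(\log^*n)$ rounds.

### The idea

Arrange the nodes in a $\sqrt n\times\sqrt n$ grid. As in [ABEGH, FP25], it suffices to exchange $\sqrt n$-bit messages within all rows simultaneously. Simple coded relaying does this with a small constant fraction of failures, but the failures can be anywhere.

We define a transformation $\Phi$ of row-exchange protocols that changes *where* failures can occur. Each row gets one proxy in every row, and its messages are spread over these proxies. The given protocol is used only on bundles that contain one piece for each member of a row. A lost bundle therefore costs all members the same, and the adversary cannot single one out.

One application of $\Phi$ confines all failures to a small fraction of the rows. A second application removes them, because losing a few rows costs every row only a few proxies.

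## 2. Preliminaries

Messages from a node to itself are delivered locally and are never corrupted. A decoder that cannot decode outputs an arbitrary string of the right length.

A **transfer** is a protocol in which each node $u$ has one bit $m_{u,v}$ for each node $v$, and $v$ outputs a guess for it. It is **exact** if all guesses are right in every execution.

It suffices to construct exact transfers. If one takes $T$ rounds at bandwidth $B'\le B$, we can run $\lfloor B/B'\rfloor$ copies side by side and solve all-to-all in $2B'T$ rounds.

**Fact A (concatenated codes [For, Zya]).** Fix $B'\ge1$ and $0<\tau<(1-2^{-B'})/2$. There is a constant $K$ such that, for every $m$, some code maps $m$ bits to $Km$ symbols of $B'$ bits and corrects any $\tau Km$ symbol errors. It can be constructed, encoded and decoded in polynomial time.

We write $L$ for the constant $K$ in the case $B'=1$, $\tau=1/5$.

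**Fact B (expander sampling).** For all $\gamma,\theta>0$ there is a constant $k$ such that, for every $n$, one can compute in polynomial time permutations $\pi_1,\dots,\pi_k$ of $[n]$ with the following property. If $g:[n]\to[-1,1]$ has average at least $\gamma$, then $\sum_j g(\pi_j(v))>0$ for all but at most $\theta n$ values of $v$.

To obtain Fact B, take an explicit $k$-regular graph whose nontrivial eigenvalues have absolute value at most $\gamma\sqrt\theta\,k$ [Alo]. Write its adjacency matrix as a sum of $k$ permutation matrices and apply Chebyshev's inequality. For bounded $n$, use all cyclic shifts. Repeating permutations makes $k$ independent of $n$.

## 3. From few errors to none

A transfer is an **$\eta$-upload** if, in every execution, at most $\eta n$ of the bits of each *sender* are delivered wrongly. It is an **$\eta$-download** if the same holds for each *receiver*.

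**Theorem 5.** Let $\eta_0=1/(80000L^5)$. An exact transfer can be implemented with $O(1)$ calls to any $\eta_0$-upload and any $\eta_0$-download. It uses no other communication, and its local computation is deterministic and polynomial-time.

For $f\le\eta_0n$, a single round on $K_n$ is both an $\eta_0$-upload and an $\eta_0$-download. So this section alone gives a deterministic constant-round protocol with linear resilience and $B=1$.

### 3.1 Setup

Put $q=\lceil\sqrt n\,\rceil$ and $\eta=2\eta_0$. Since $n\le q^2\le2n$, we can let each node play one or two of $q^2$ virtual nodes. A transfer among virtual nodes splits into four real transfers, and each virtual sender or receiver takes part in two of them. We thus have an $\eta$-upload $U$ and an $\eta$-download $D$ on $q^2$ nodes.

Name these nodes $(a,b)\in\mathbb Z_q^2$. **Row $a$** consists of the nodes with first coordinate $a$.

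**Words and shares.** A *word* is a list of $q$ entries of $\ell$ bits each. To encode it, apply the binary code of Fact A separately to each of the $\ell$ bit positions, and cut each codeword into $q$ pieces of $L$ bits. The $i$-th pieces together form the $i$-th *share*, which has $L\ell$ bits. Decoding succeeds if at most $q/5$ of the $q$ shares are wrong.

**Damage.** A bit is *damaged* in a call to $U$ or $D$ if that call delivers it wrongly. For composite steps we define damage by two rules.

- **(R1)** An item that is split into parts, packed with other items, or relayed is damaged if some part of it travels in something damaged.
- **(R2)** A word that is encoded, moved and decoded is damaged if more than $q/5$ of its shares are damaged.

An item that is not damaged in a step leaves that step with the value it had on entering. This holds even if that value was already wrong.

**Row exchange.** In a *row exchange*, each node $(a,b)$ sends a $q$-bit message $m(a,b,c)$ to each node $(a,c)$ of its row. There are $q^3$ messages in total.

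An exact transfer follows from two row exchanges without damage. Route the bit from $(a,b)$ to $(a',b')$ through $(a,b')$. The first leg is a row exchange, and the second is a row exchange with the two coordinates swapped.

### 3.2 A row exchange with scattered damage

**Lemma 6.** There is a row exchange $P_0$ that makes $2L$ calls to $U$ and damages at most $10L\eta q^3$ messages.

*Proof.* Encode $m(a,b,c)$ into $q$ shares of $L$ bits, and relay share $d$ through node $(b+c,d)$. For a fixed sender $(a,b)$, different pairs $(c,d)$ use different relays. For a fixed receiver $(a,c)$, different pairs $(b,d)$ use different relays. So each of the two hops takes $L$ calls to $U$.

Each call damages at most $\eta q^4$ bits, so at most $2L\eta q^4$ shares are damaged. Each damaged message accounts for more than $q/5$ of them. ∎

### 3.3 The transformation

Given a row exchange $P$, we define a new row exchange $\Phi(P)$. The **proxies of row $a$** are the nodes $(d,a)$ for $d\in\mathbb Z_q$. There is exactly one in each row.

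A star denotes the list obtained by letting that index range over $\mathbb Z_q$. Nodes always work with the copies they have received, right or wrong.

1. **Split.** Node $(a,b)$ encodes each $m(a,b,c)$ into shares $x(a,b,c,d)$, $d\in\mathbb Z_q$. Share $d$ will travel through the proxy $(d,a)$.

2. **Send to the proxies.**
   - (i) For each $d$, node $(a,b)$ encodes the word $x(a,b,*,d)$ into shares $y(a,b,d,i)$, $i\in\mathbb Z_q$. Using $U$, it sends $y(a,b,d,i)$ to node $(d,i)$.
   - (ii) Using $P$, node $(d,i)$ sends the *bundle* $y(a,*,d,i)$ to $(d,a)$, for each $a$.
   - (iii) For each $b$, the proxy $(d,a)$ decodes $x(a,b,*,d)$ from $y(a,b,d,*)$.

3. **Send from the proxies.**
   - (i) For each $c$, the proxy $(d,a)$ encodes the word $x(a,*,c,d)$ into shares $z(a,c,d,i)$, $i\in\mathbb Z_q$.
   - (ii) Using $P$, it sends the *bundle* $z(a,*,d,i)$ to $(d,i)$, for each $i$.
   - (iii) Using $D$, node $(d,i)$ sends $z(a,c,d,i)$ to $(a,c)$. For each $d$, node $(a,c)$ decodes $x(a,*,c,d)$ from $z(a,c,d,*)$.

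4. **Join.** Node $(a,c)$ decodes each $m(a,b,c)$ from $x(a,b,c,*)$.

The shares $x$ have $L$ bits, and the shares $y,z$ have $L^2$ bits. Steps 2(i) and 3(iii) move one share per ordered pair of nodes, so they take $L^2$ calls to $U$ and to $D$, respectively. Steps 2(ii) and 3(ii) each move one bundle of $L^2q$ bits per ordered pair of nodes in a row. Together they take $2L^2$ calls to $P$.

Each proxy receives $q$ bundles in Step 2(ii) and sends $q$ bundles in Step 3(ii). Call it **bad** if more than $q/10$ of these $2q$ bundles are damaged by $P$.

**Lemma 7.** If at most $q/10$ of the proxies of row $a$ are bad, then $\Phi(P)$ damages no message of row $a$.

*Proof.* Fix $b$ and $c$. The calls to $U$ damage at most $L^2\eta q^2$ of the shares sent by $(a,b)$. Hence there are at most $10L^2\eta q$ values of $d$ for which they damage more than $q/10$ of the shares $y(a,b,d,*)$. Likewise, there are at most $10L^2\eta q$ values of $d$ for which the calls to $D$ damage more than $q/10$ of the shares $z(a,c,d,*)$.

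Exclude these values of $d$, and also those for which $(d,a)$ is bad. This excludes at most $20L^2\eta q+q/10\le q/5$ values.

Take any other $d$. In Step 2, the word $x(a,b,*,d)$ has at most $q/10$ shares damaged by $U$. Its shares travel in distinct bundles to the proxy $(d,a)$, so at most $q/10$ of them are damaged by $P$. By (R2), this word is undamaged in Step 2.

The same argument, with $D$ in place of $U$, shows that the word $x(a,*,c,d)$ is undamaged in Step 3. So $x(a,b,c,d)$ is undamaged in both steps.

Thus at most $q/5$ shares of $m(a,b,c)$ are damaged, and (R2) applies. ∎

### 3.4 Proof of Theorem 5

Let $P_1=\Phi(P_0)$ and $P_2=\Phi(P_1)$.

*The damage of $P_1$ lies in few rows.* By Lemma 6, the $2L^2$ calls to $P_0$ damage at most $20L^3\eta q^3$ bundles. Each bundle is counted for exactly one proxy, so at most $200L^3\eta q^2$ proxies are bad. Each proxy serves exactly one row, so at most $2000L^3\eta q$ rows have more than $q/10$ bad proxies. By Lemma 7, in every execution of $P_1$, all damaged messages lie in at most $2000L^3\eta q$ rows.

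*$P_2$ damages nothing.* It makes $2L^2$ calls to $P_1$. So all its damaged bundles lie in at most
$$2L^2\cdot2000L^3\eta q=q/10$$
rows. The bundles of the proxy $(d,a)$ travel inside row $d$, so this proxy can be bad only if $d$ is one of these rows. Hence every row $a$ has at most $q/10$ bad proxies. By Lemma 7, no message is damaged.

$P_2$ makes $O(L^5)$ calls to $U$ and $D$, and two runs of it give an exact transfer. ∎

## 4. Optimal resilience on the clique

We now build uploads and downloads when the error rate is large. The method is a distributed form of expander-based distance amplification [ABNNR].

**Lemma 8.** For every $\gamma>0$ there are constants $k$ and $\beta>0$ such that an exact transfer can be implemented with $O(1)$ calls to the following two procedures. Here $N(u)\subseteq V$ are known sets with $w\in N(u)\iff u\in N(w)$.

- **Packets.** Each $u$ sends a $k$-bit packet to each $w\in N(u)$. Among the packets sent by any node, the correctly delivered ones outnumber the wrong ones by at least $\gamma n$. The same holds among the packets received by any node.
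- **Bulk.** For any given permutation $\pi$, each $w$ sends an $n$-bit string to $\pi(w)$. At most $\beta n$ of these strings arrive wrong.

*Proof.* Take $\pi_1,\dots,\pi_k$ from Fact B with $\theta=\eta_0/2$, and put $\beta=\eta_0/(2k)$. By Theorem 5, it suffices to build an $\eta_0$-upload and an $\eta_0$-download.

*Upload.* Node $u$ sends to each $w\in N(u)$ the packet whose $j$-th bit is $m_{u,\pi_j^{-1}(w)}$. Then, for each $j$, node $\pi_j(v)$ uses Bulk to send $v$ the $j$-th bits of all packets it received. Node $v$ now has one copy of $m_{u,v}$ for each $j$ with $\pi_j(v)\in N(u)$, and it outputs their majority.

Fix $u$. Let $g(w)=1$ if its packet to $w$ arrived correctly, $g(w)=-1$ if it did not, and $g(w)=0$ if $w\notin N(u)$. The average of $g$ is at least $\gamma$. Node $v$ outputs $m_{u,v}$ provided that $\sum_jg(\pi_j(v))>0$ and its $k$ Bulk strings are correct. This fails for at most $\theta n+k\beta n=\eta_0n$ nodes $v$.

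*Download.* For each $j$, node $u$ uses Bulk to send all its $n$ bits to $\pi_j(u)$. Node $w$ then sends to each $v\in N(w)$ the packet whose $j$-th bit is its copy of $m_{\pi_j^{-1}(w),v}$. Node $v$ takes majorities as before.

Fix $v$ and define $g$ from the packets sent to $v$. The same count shows that $v$ errs for at most $\eta_0n$ senders. ∎

### Proof of Theorem 1

Assume $\varepsilon<1/4$. Put
$$B'=\min\{B,\lceil\log_2(1/\varepsilon)\rceil\},\qquad \tau=\frac{1-2^{-B'}}2-\frac\varepsilon2 .$$
The hypothesis gives $2f\le(\tau-\varepsilon/2)n$. We implement both procedures of Lemma 8 at bandwidth $B'$, with $N(u)=V$ and $\gamma=\varepsilon$. We use the codes of Fact A for $B'$ and $\tau$.

*Packets.* Encode each packet and send it over the direct edge in $Kk$ rounds. It is decoded wrongly only if that edge is faulty in more than $\tau Kk$ of these rounds. Each node has at most $f/\tau$ such edges. So correct packets outnumber wrong ones by at least $n-2f/\tau\ge\varepsilon n/(2\tau)\ge\varepsilon n$.

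*Bulk.* We use two-hop relaying as in [FP25]. Node $w$ encodes its string into $Kn$ symbols. In each of $K$ pairs of rounds it sends one symbol to every node, which forwards it to $\pi(w)$. Since $\pi$ is a permutation, every edge carries one symbol per direction per round.

Every edge used by this codeword touches $w$ in the first hop or $\pi(w)$ in the second. So at most $2fK\le\tau Kn$ of its symbols are corrupted, and every string is decoded correctly. ∎

### Proof of Theorem 4

It suffices to treat $B=1$. We give an error-free Bulk procedure, and then replace the majorities in Lemma 8 by weighted votes.

*Bulk.* Since $2f<n/2$, every $w$ can send one bit to $\pi(w)$ in two rounds, by relaying it through all nodes and taking the majority.

For longer strings, use a binary code from $n$ to $O(n)$ bits in which every ball of relative radius $1/2-2\varepsilon$ contains at most $\ell=O_\varepsilon(1)$ codewords. Random codes have this property [Eli]. To send $m\le n$ bits, node $w$ pads, encodes and relays them as above. This leaves $\pi(w)$ with at most $\ell$ candidates, one of which is right.

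In the spirit of [CV], the receiver picks $\ell^2$ positions that separate all pairs of candidates. It sends their indices to $w$ recursively, using the permutation $\pi^{-1}$. Node $w$ returns the bits at these positions one at a time, which identifies its string. The number of rounds satisfies
$$T(m)\le T(\ell^2\lceil\log_2m\rceil)+O_\varepsilon(1)$$
for $m$ above a constant, and $T(m)\le2m$ always. Hence $T(n)=O_\varepsilon(\log^*n)$.

*Votes.* Take $k$ from Fact B with $\gamma=\varepsilon$ and $\theta=\eta_0$. Send each packet over its direct edge using the Hadamard code, which has length $2^k$ and relative distance $1/2$. For bit $j$, let $\Delta_x$ be the relative distance from the received string to the nearest encoding of a packet with $j$-th bit $x$. The *vote* for that bit is $\Delta_0-\Delta_1$.

Suppose the edge is faulty in a fraction $e$ of the rounds and the true bit is $x$. Then $\Delta_x\le e$ and $\Delta_{1-x}\ge1/2-e$. So the vote favors the truth by at least $2g$, where $g=1/4-e\in[-1,1]$. At any node, the average of $g$ over its $n$ partners is at least $\varepsilon$.

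Run the upload and download of Lemma 8 with votes in place of received packet bits, and decide by the sign of their sum. A vote has $O_\varepsilon(1)$ bits, so this takes $O_\varepsilon(1)$ Bulk calls. By Fact B we get an $\eta_0$-upload and an $\eta_0$-download, and Theorem 5 applies. ∎

## 5. Arbitrary networks

### Proof of Theorem 2(a)

Take a cut $(X,Y)$ whose edges have maximum degree at most $2f$. By König's edge-coloring theorem they split into sets $E_0,E_1$, each of maximum degree at most $f$.

Let the sender lie in $X$. Run one copy of $Y$ and two copies of $X$, where the sender in copy $i$ has the bit $i$. Both copies receive whatever $Y$ sends. On the edges of $E_i$, the nodes of $Y$ receive the messages of copy $i$.

For each $i$, this is a legal execution with input $i$ and faulty set $E_{1-i}$, in which the adversary simulates the other copy. So a receiver in $Y$ has the same view distribution for both inputs. ∎

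In $K_n$, a balanced cut has maximum degree $\lceil n/2\rceil$. This is at most $2f$ for every integer $f\ge n/4$, which proves the optimality claim after Theorem 1.

### Three lemmas for Theorem 2(b)

We will run a brute-force protocol on many subgraphs of constant size. This delivers almost all messages, and Lemma 8 removes the remaining errors.

**Lemma 9.** Let $H$ be a $(0,2s)$-connected graph on $h$ nodes, each with an input of $h$ bits. Against an $s$-adversary, all nodes can learn all inputs in $h-1$ rounds, with bandwidth depending only on $h$.

*Proof.* In each round, every node sends all its neighbors its whole view, meaning its input and everything it has received.

Take two legal executions with different input vectors. Let $X_t$ be the set of nodes whose views differ after $t$ rounds. Then $X_0\ne\emptyset$ and $X_t\subseteq X_{t+1}$.

If $X_t$ is not everything, some vertex has more than $2s$ edges in the cut defined by $X_t$. One of these edges is fault-free in round $t+1$ of both executions, so its endpoint outside $X_t$ joins $X_{t+1}$. Hence $X_{h-1}$ contains all nodes. In other words, each final view determines the input vector. ∎

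Next we show that our connectivity condition passes to random induced subgraphs. We use the sampling theorem for the cut distance.

**Fact C ([BCLSV]).** For every $\zeta>0$ there is $h_0$ such that the following holds for $h_0\le h\le n$. Let $G$ be an $n$-vertex graph with adjacency matrix $A$, and let $S$ be a uniformly random set of $h$ vertices. With probability at least $1-\zeta$, there are measure-preserving maps $\varphi:[0,1]\to V$ and $\psi:[0,1]\to S$, for the uniform measures, such that for all measurable $I,J\subseteq[0,1]$,
$$\Big|\int_{I\times J}\big(A(\varphi(x),\varphi(y))-A(\psi(x),\psi(y))\big)\,dx\,dy\Big|\le\zeta. \tag{1}$$

**Lemma 10.** Fix $\varepsilon,\xi>0$, and let $h$ and $n\ge h$ be sufficiently large in terms of $\varepsilon,\xi$. Suppose $G$ is $(\varepsilon n,(\sigma+\varepsilon)n)$-connected, where $\sigma\ge0$. Then, for a uniformly random $h$-set $S$, the graph $G[S]$ is $(0,(\sigma+\varepsilon/2)h)$-connected with probability at least $1-\xi$.

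*Proof.* Taking one side of a cut to be a single vertex shows that $G$ has minimum degree greater than $(\sigma+\varepsilon)n$. By Hoeffding's inequality, $G[S]$ has minimum degree at least $(\sigma+3\varepsilon/4)h$, except with probability $he^{-\Omega(\varepsilon^2h)}\le\xi/2$. Assume this holds, and assume (1) with $\zeta=\min\{\xi/2,\varepsilon^2/100\}$.

Suppose $G[S]$ has a cut $(X,Y)$ of maximum degree at most $(\sigma+\varepsilon/2)h$. Every vertex then has at least $\varepsilon h/4$ neighbors on its own side, so $|X|,|Y|\ge\varepsilon h/4$.

Put $I=\psi^{-1}(X)$ and $J=\psi^{-1}(Y)$. Form a random partition $V=X'\cup Y'$ by placing each $v$ in $X'$ independently, with probability $n\,|I\cap\varphi^{-1}(v)|$. Both parts have expected size at least $\varepsilon n/4$.

Let $W_Y$ be the set of vertices whose expected number of neighbors in $Y'$ exceeds $(\sigma+3\varepsilon/4)n$, and define $W_X$ symmetrically. For $x\in I\cap\varphi^{-1}(W_Y)$,
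$$\int_JA(\varphi(x),\varphi(y))\,dy>\sigma+\tfrac{3\varepsilon}4,\qquad \int_JA(\psi(x),\psi(y))\,dy\le\sigma+\tfrac\varepsilon2 .$$
By (1), the set $I\cap\varphi^{-1}(W_Y)$ has measure at most $4\zeta/\varepsilon\le\varepsilon/25$. This says that $\mathbb E|X'\cap W_Y|\le\varepsilon n/25$. Likewise $\mathbb E|Y'\cap W_X|\le\varepsilon n/25$.

By Hoeffding's inequality and a union bound, there is an outcome in which the following quantities are all within $\varepsilon n/25$ of their expectations: the sizes of $X'$, $Y'$, $X'\cap W_Y$ and $Y'\cap W_X$, and every vertex's degrees into $X'$ and $Y'$.

Let $Z=(X'\cap W_Y)\cup(Y'\cap W_X)$. Then $|Z|\le0.16\,\varepsilon n$, while $|X'|,|Y'|\ge0.21\,\varepsilon n$. So $X'\setminus Z$ and $Y'\setminus Z$ are nonempty, and the edges between them have maximum degree less than $(\sigma+\varepsilon)n$. This contradicts the hypothesis on $G$. ∎

**Lemma 11.** Let $G$ be $(\varepsilon n,2f+\varepsilon n)$-connected and let $\xi>0$. There is a deterministic transfer on $G$ that delivers at most $6\xi n^2$ bits wrongly against every $f$-adversary. Its round count and bandwidth depend only on $\varepsilon$ and $\xi$.

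*Proof.* Let $h$ be a large constant. If $n$ is bounded by a constant, apply Lemma 9 to $G$ itself. So assume $n$ is large.

Put $s=\lfloor(f/n+\varepsilon/4)h\rfloor$. Let $F=(F_1,\dots,F_{h-1})$ be a sequence of edge sets of maximum degree at most $f$. Call an $h$-set $S$ *sound for $F$* if $G[S]$ is $(0,2s)$-connected and each $F_t$ has maximum degree at most $s$ inside $S$.

For fixed $F$ and uniformly random $S$, the first condition fails with probability at most $\xi/2$, by Lemma 10 with $\sigma=2f/n$. The second fails with probability at most $h^2e^{-\varepsilon^2h/8}\le\xi/2$, by Hoeffding's inequality.

*Choosing the subgraphs.* Let $R=\lceil h/\xi^2\rceil$. For each ordered pair $(u,v)$ of distinct nodes, choose $R$ uniformly random $h$-sets containing $u$ and $v$. Make all $M=Rn(n-1)$ choices independently.

Averaged over $(u,v)$, a chosen set is uniform. So for fixed $F$, the expected number of unsound sets is at most $\xi M$. This number exceeds $2\xi M$ with probability at most $e^{-2\xi^2M}\le e^{-2hn(n-1)}$. There are at most $2^{hn(n-1)/2}$ sequences $F$. Hence, with probability greater than $1/2$, *every* $F$ leaves at most $2\xi M$ unsound sets.

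By symmetry, each pair of nodes lies in $Rh(h-1)$ chosen sets in expectation. Call a chosen set *crowded* if some pair of its nodes lies in at least $Rh^4/\xi$ other chosen sets. By Markov's inequality and a union bound over its pairs, each set is crowded with probability at most $\xi/2$. So with probability at least $1/2$, at most $\xi M$ sets are crowded.

Fix a choice with both properties, and build it into the protocol.

*The protocol.* On every uncrowded set chosen for $(u,v)$, run Lemma 9 to send $m_{u,v}$ from $u$ to $v$. Each edge lies in $O(1)$ uncrowded sets, so all runs fit side by side in constant bandwidth. Node $v$ takes the majority of its $R$ answers, using $0$ for a crowded set.

Whatever sequence $F$ the adversary produces, every sound uncrowded set gives the right answer. At most $3\xi M$ sets are unsound or crowded, and each wrong bit needs at least $R/2$ of them. So at most $6\xi n^2$ bits are wrong. ∎

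### Proof of Theorem 2(b)

Apply Lemma 8 with $\gamma=\varepsilon$ and with $N(u)$ the neighborhood of $u$ in $G$.

For Packets, use one round at bandwidth $k$. Since $|N(u)|>2f+\varepsilon n$, correct packets outnumber wrong ones by at least $\varepsilon n$.

For Bulk, encode each string into $Ln$ bits, cut them into $n$ pieces of $L$ bits, and relay piece $z$ through node $z$. This takes $2L$ calls to the transfer of Lemma 11, which corrupt at most $12L\xi n^2$ pieces. A wrong string needs more than $n/5$ corrupted pieces, so at most $60L\xi n$ strings are wrong. Take $\xi=\beta/(60L)$.

We obtain an exact transfer with constant round count and constant bandwidth $B'$. This proves the first claim.

For the second, simulate each round of this transfer at bandwidth $1$, encoding each $B'$-bit message into $LB'$ bits. An edge decodes wrongly only if it is faulty in more than a fifth of these $LB'$ rounds. Against an $\lfloor f/5\rfloor$-adversary, each node has at most $f$ such edges. ∎

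**Corollary 12.**

1. Let $G$ be $d$-regular with second largest adjacency eigenvalue $\lambda$, and let $B$ be at least a constant depending on $\varepsilon$. Then all-to-all takes $O_\varepsilon(1)$ rounds for $f\le(d-\lambda)/4-2\varepsilon n$. On the other hand, no $d$-regular graph tolerates more than $d/4+O(\sqrt{d\log n})$ faults per node.
2. Suppose a network solves all-to-all deterministically in $T$ rounds without faults. Then it solves it in $O_T(1)$ rounds with $\lfloor n/(25T)\rfloor$ faults per node.

*Proof.* Suppose every set $X$ has at least $\rho|X|(n-|X|)$ outgoing edges. Consider a partition $X\cup Y\cup Z$ with $1\le|X|\le|Y|$ and $|Z|\le\varepsilon n$. Some vertex of $X$ has at least $(\rho/2-\varepsilon)n$ neighbors in $Y$. So Theorem 2(b) applies whenever $f\le(\rho/4-2\varepsilon)n$.

In case 1, the spectral cut bound gives $\rho=(d-\lambda)/n$. Conversely, a random cut has maximum degree $d/2+O(\sqrt{d\log n})$ with positive probability, and Theorem 2(a) applies.

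In case 2, $B|X|(n-|X|)$ bits must leave $X$ in $T$ rounds, which gives $\rho=1/T$. Take $\varepsilon=1/(40T)$ and $f=\lfloor n/(5T)\rfloor$, and use the last sentence of Theorem 2(b). ∎

## 6. Privacy: proof of Theorem 3

Run the protocol of Section 3 with elements of $\mathbb F_{2^B}$ in place of bits. Each real upload and download is a single round of the clique. We replace the code by packed secret sharing [FY].

Let $r=\lfloor q/5\rfloor$. To encode $q$ field elements, pad them and cut them into three blocks of $q-3r$ elements. Each block supplies the top coefficients of a polynomial of degree less than $q-2r$, whose $r$ lowest coefficients are fresh and uniformly random. Share $i$ consists of the values of the three polynomials at the $i$-th of $q$ fixed distinct points.

This Reed–Solomon code corrects $r$ wrong shares, and any $r$ shares are jointly uniform whatever the encoded word. Here $L=3$, so $\eta_0>10^{-8}$. Section 3 therefore gives correctness for every outcome of the coins.

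**Oblivious adversaries.** First let the adversary fix in advance all its edges and all values it will write. Consider a step that carries a list of items. Say that it *exposes only* a set $X$ of items if:

- the items outside $X$ arrive unchanged, and
- the joint distribution of what the adversary reads and of the values delivered for $X$ depends only on the input values of the items in $X$.

This property is preserved when $X$ is enlarged. A physical round exposes only the items on faulty edges. We check that exposure obeys both rules of Section 3.1.

For (R1), suppose two steps with independent coins expose only $X_1$ and $X_2$. Then both expose only $X_1\cup X_2$, and so does their sequential or parallel composition. Regrouping items only enlarges the exposed set.

For (R2), let $X$ be the set of words with more than $r$ exposed shares, and regard all shares of these words as exposed. Every other word is decoded correctly, and its exposed shares are uniform and independent of the other words' shares. So the joint distribution of all exposed shares depends only on the words in $X$. The same then holds for the adversary's readings together with the delivered values of these shares. Those delivered values determine the decoded outputs for $X$.

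The counting in Section 3 uses only (R1) and (R2). It therefore shows that the whole protocol exposes only the empty set. So the distribution of an oblivious adversary's view does not depend on the inputs.

**Adaptive adversaries.** By fixing its coins, we may assume the adversary is deterministic. A possible view $\omega$ determines all its choices of edges and written values. It thus defines an oblivious adversary $\mathcal A_\omega$.

For any fixed inputs and node coins, induction over time shows that the adaptive adversary sees $\omega$ if and only if $\mathcal A_\omega$ does. The two events have the same probability, which does not depend on the inputs. ∎

## 7. Remaining questions

We have not optimized the constants, and they are large. The subgraphs in Lemma 11 are chosen by the probabilistic method, whereas Theorem 1 is explicit.

For constant $B$ and $f/n$ between $(1-2^{-B})/4$ and $1/4$, we do not know whether the $\log^*n$ in Theorem 4 is necessary. Our protocols also rely on the nodes being correct. It would be interesting to know whether constant overhead survives when a constant fraction of the nodes are Byzantine as well.

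## References

- [ABEGH] N. Alon, M. Braverman, K. Efremenko, R. Gelles, B. Haeupler. Reliable communication over highly connected noisy networks. PODC 2016.
- [ABNNR] N. Alon, J. Bruck, J. Naor, M. Naor, R. Roth. Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. *IEEE Trans. Inf. Theory* 38, 1992.
- [Alo] N. Alon. Explicit expanders of every degree and size. *Combinatorica* 41, 2021.
- [BCLSV] C. Borgs, J. Chayes, L. Lovász, V. Sós, K. Vesztergombi. Convergent sequences of dense graphs I: Subgraph frequencies, metric properties and testing. *Adv. Math.* 219, 2008.
- [CV] R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control* 70, 1986.
- [Dol] D. Dolev. The Byzantine generals strike again. *J. Algorithms* 3, 1982.
- [Eli] P. Elias. Error-correcting codes for list decoding. *IEEE Trans. Inf. Theory* 37, 1991.
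- [For] G. D. Forney. *Concatenated Codes*. MIT Press, 1966.
- [FP23] O. Fischer, M. Parter. Distributed CONGEST algorithms against mobile adversaries. PODC 2023. arXiv:2305.14300.
- [FP25] O. Fischer, M. Parter. All-to-all communication with mobile edge adversary: Almost linearly more faults, for free. 2025. arXiv:2505.05735.
- [FY] M. Franklin, M. Yung. Communication complexity of secure computation. STOC 1992.
- [Len] C. Lenzen. Optimal deterministic routing and sorting on the congested clique. PODC 2013.
- [Now] K. Nowicki. A deterministic algorithm for the MST problem in constant rounds of congested clique. STOC 2021.
- [SWK] U. Schmid, B. Weiss, I. Keidar. Impossibility results and lower bounds for consensus under link failures. *SIAM J. Comput.* 38, 2009.
- [Zya] V. V. Zyablov. An estimate of the complexity of constructing binary linear cascade codes. *Problems of Information Transmission* 7, 1971.
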